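\documentclass[11pt,a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{ThmX}{Theorem}
\renewcommand{\theThmX}{\Alph{ThmX}}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ov}{\overline}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[The Bruhat order on symmetric varieties]{The Bruhat order on every symmetric variety has Cohen--Macaulay intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected complex reductive group and $K$ a symmetric subgroup, and let $V$ be the set of $K$-orbits on the flag variety of $G$, ordered by inclusion of closures. We prove that every open interval $(x,y)$ in $V$ is homotopy equivalent to a wedge of spheres of dimension $\dim y-\dim x-2$, and we give a recursion for the number of spheres. Thus all intervals in $V$ are homotopy Cohen--Macaulay, the M\"obius function of $V$ alternates in sign, and the incidence algebra of $V$ is Koszul over every field. The proof is uniform and makes no use of the classification of symmetric pairs.

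\bigskip

\noindent \textbf{Keywords:} Bruhat order, symmetric variety, flag variety, twisted involution, Cohen--Macaulay poset, M\"obius function
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Let $G$ be a connected reductive group over $\C$, let $\theta$ be an involutive automorphism of $G$, and let $K$ be any subgroup between the fixed point group $G^\theta$ and its identity component. Then $K$ has finitely many orbits on the flag variety $\B$ of $G$; they correspond to the orbits of a Borel subgroup on the symmetric variety $G/K$. The set $V$ of these orbits carries the \emph{Bruhat order}
\[
x \leq y \iff x \subseteq \ov{y},
\]
whose systematic study was begun by Richardson and Springer~\cite{R-S1,R-S2}. They compared $V$ with the twisted involutions in the Weyl group by means of an order-preserving map $\varphi$, which in general is neither injective nor surjective.

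The topology of $V$ is well understood in several cases in which $\varphi$ is injective. For the pair $(G \times G,G)$, one obtains the Bruhat order on a Weyl group. Verma~\cite{Verma} found its M\"obius function, and Bj\"orner and Wachs~\cite{B-W} showed that its open intervals are shellable spheres. For $(GL_n,O_n)$ and $(GL_{2n},Sp_{2n})$, one obtains the duals of the posets of involutions and of fixed point-free involutions in a symmetric group. These are EL-shellable, by Incitti~\cite{Incitti} and by Can, Cherniavsky, and Twelbeck~\cite{C-C-T}, respectively. Hansson~\cite{Hansson} gave a short proof of the latter result and determined which unions of conjugacy classes of involutions in $S_n$ are graded; among them are the images of $\varphi$ for the pairs $(GL_{p+q},GL_p \times GL_q)$. In any Coxeter group, the open intervals of twisted involutions are PL spheres~\cite{Hultman1}, and in the absence of odd flips, those of twisted identities are PL balls or spheres~\cite{A-H-H,Hultman2}.

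In all the posets $V$ just mentioned, an open interval of length two has at most two elements. This fails for a typical symmetric pair (see Figure~\ref{small}), and much less has been known about $V$ in general. For $(GL_{p+q},GL_p \times GL_q)$, Wyser~\cite{Wyser} asked whether $V$ is shellable (see also~\cite{McGovern}), and Bingham and D\'iaz Morera~\cite{B-DM} proved this for certain subposets, the sects.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[xscale=1.5,yscale=1]
  \node (a) at (0,0) {\tiny $1122$};
  \node (b) at (-1,1) {\tiny $1{+}{-}1$};
  \node (c) at (0,1) {\tiny $1212$};
  \node (d) at (1,1) {\tiny $1{-}{+}1$};
  \node (e) at (0,2) {\tiny $1221$};
  \draw (a)--(b)--(e)--(d)--(a)--(c)--(e);
  \node (f) at (3,0) {\tiny $2143^+$};
  \node (g) at (4.2,0) {\tiny $2143^-$};
  \node (h) at (3,1) {\tiny $1243$};
  \node (i) at (4.2,1) {\tiny $2134$};
  \node (j) at (3.6,2) {\tiny $1234$};
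  \draw (f)--(h)--(j)--(i)--(g)--(h);
  \draw (f)--(i);
\end{tikzpicture}
\end{center}
\caption{An interval for $(GL_4,GL_2 \times GL_2)$, labelled by clans (left), and an order filter for $(SL_4,SO_4)$, labelled by involutions (right).} \label{small}
\end{figure}

We determine the homotopy type of every interval, for every symmetric pair. To state the result, we need a few standard terms, which are recalled in Section~\ref{notation}. Each simple reflection $s$ acts on $V$ by an idempotent map $x \mapsto s*x$. It is a \emph{descent} of $x$ if $s*x=x$, and an \emph{ascent} otherwise. The set
\[
L_s(x)=\{x' \in V \mid x' \neq x,\ s*x'=x\}
\]
has at most two elements, and it has exactly one if $s$ is a \emph{complex} descent of $x$. We write $\Delta(x,y)$ for the order complex of the open interval $(x,y)$. An empty wedge is a point, and the sphere of dimension $-1$ is empty.

\begin{Thm} \label{MT}
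Let $x<y$ in $V$, and put $d=\dim y-\dim x$. Then $\Delta(x,y)$ is homotopy equivalent to a wedge of spheres of dimension $d-2$. Furthermore, if $d \geq 2$, then some descent $s$ of $y$ satisfies the hypothesis of \textup{(i)} or \textup{(ii)}.
\begin{enumerate}
\item[(i)] If $s$ is an ascent of $x$, then
\[
\Delta(x,y) \simeq \bigvee_{y' \in L_s(y),\ x<y'}\operatorname{susp}\Delta(x,y').
\]
\item[(ii)] If $s$ is a descent of $x$ and is complex for $y$, with $L_s(y)=\{y'\}$, then
\[
\Delta(x,y) \simeq \bigvee_{x' \in L_s(x),\ x'<y'}\Delta(x',y').
\]
\end{enumerate}
\end{Thm}

The number of spheres is unbounded, as products of the left-hand interval in Figure~\ref{small} show. Links in an order complex are joins of open intervals, the M\"obius function is a reduced Euler characteristic, and the incidence algebra of a graded poset is Koszul when its intervals are Cohen--Macaulay~\cite{Polo,Woodcock}. Hence we have the following consequence.

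\begin{Cor} \label{CM}
Every interval in $V$ is homotopy Cohen--Macaulay. Over any field, its Stanley--Reisner ring is Cohen--Macaulay, and the incidence algebra of $V$ is Koszul. Furthermore, the M\"obius function of $V$ satisfies
\[
(-1)^{\dim y-\dim x}\mu(x,y) \geq 0,
\]
and in cases \textup{(i)} and \textup{(ii)} of Theorem~\ref{MT}, respectively,
\[
\mu(x,y)=-\sum_{y' \in L_s(y)}\mu(x,y') \quad \text{and} \quad \mu(x,y)=\sum_{x' \in L_s(x)}\mu(x',y').
\]
\end{Cor}

These are the main topological and algebraic consequences that shellability of the intervals would have. We do not prove shellability itself.

Let us indicate where the difficulty lies. Induction along a descent is the classical way of studying a Bruhat order; see Deodhar~\cite{Deodhar} and, for its topological use, \cite{A-H-H,Hultman1,Hultman2}. In those papers, each $s$ pairs off the elements that it moves. In $V$, it may happen that $L_s(z)=\{z',z''\}$, and then $z$ need not even be the least upper bound of $z'$ and $z''$. The right-hand side of Figure~\ref{small} is an example, with $s=s_1$ and $z=1243$. The following result, which may be of independent interest, shows that this failure is topologically harmless below an orbit for which $s$ is complex.

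\begin{Thm} \label{key}
Let $L_s(z)=\{z',z''\}$, where $z' \neq z''$, and let $y \geq z',z''$ be an orbit for which $s$ is complex. Then the poset
\[
\{u \in V \mid z'<u,\ z''<u,\ u<y\}
\]
is contractible. In particular, it is not empty.
\end{Thm}

The paper is organised as follows. Section~\ref{notation} collects the facts that we need about posets and about $K$-orbits. In Section~\ref{proof}, we prove Theorem~\ref{key} and deduce Theorem~\ref{MT} from it. In Section~\ref{minimum}, we show that Corollary~\ref{CM} can fail when a minimum is adjoined to $V$.

\section{Notation and preliminaries} \label{notation}

For poset topology, we refer to~\cite{Bjorner}. Topological statements about a finite poset $Q$ refer to its order complex $\Delta Q$.

\begin{ThmX}[\mbox{\cite[\S1]{Quillen}}] \label{Quillen}
Let $f,g: Q \to R$ be order-preserving maps of finite posets.
\begin{enumerate}
\item[(a)] If $f(q) \leq g(q)$ for all $q$, then $f$ and $g$ are homotopic.
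\item[(b)] If $\{q \in Q \mid f(q) \geq r\}$ is contractible for all $r \in R$, then $f$ is a homotopy equivalence.
\end{enumerate}
\end{ThmX}

Collapsing a contractible subcomplex does not change the homotopy type. Hence a union of two subcomplexes with contractible intersection is homotopy equivalent to their wedge. Likewise, if cones are attached to a contractible complex along subcomplexes $\Delta_i$, then the result is homotopy equivalent to $\bigvee_i\operatorname{susp}\Delta_i$.

\medskip

We regard $\B$ as the variety of Borel subgroups of $G$, and write $\fg=\fk \oplus \fq$ for the decomposition of the Lie algebra of $G$ into the $(+1)$- and $(-1)$-eigenspaces of $\theta$. For a simple reflection $s$, let $\pi_s$ be the projection from $\B$ to the variety of minimal parabolic subgroups of type $s$. It is a $\mathbb{P}^1$-bundle. For $x \in V$, the orbit $s*x$ is the open $K$-orbit in $\pi_s^{-1}(\pi_s(x))$, so that
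\begin{equation} \label{closure}
\ov{s*x}=\pi_s^{-1}(\pi_s(\ov{x})).
\end{equation}
In particular, $x \mapsto s*x$ is order-preserving and idempotent, and $s*x \geq x$.

Every Borel subgroup $B$ contains a $\theta$-stable maximal torus $T$, and $\theta$ permutes the roots of $T$. A root $\beta$ is \emph{imaginary} if $\theta\beta=\beta$, \emph{real} if $\theta\beta=-\beta$, and \emph{complex} otherwise. An imaginary root is \emph{compact} if $\fg_\beta \subseteq \fk$, and \emph{noncompact} if $\fg_\beta \subseteq \fq$. If $B \in x$ and $\alpha$ is the simple root of $(B,T)$ of type $s$, we say that $s$ is imaginary, real, and so on, \emph{for $x$} if $\alpha$ is. This does not depend on $B$ and $T$. The following facts are standard.

\begin{ThmX}[see \mbox{\cite{R-S1,R-S2,Vogan}}] \label{types}
Let $x$, $s$, and $\alpha$ be as above.
\begin{enumerate}
\item[(a)] The reflection $s$ is a descent of $x$ if and only if $\theta\alpha<0$ or $\alpha$ is compact imaginary.
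\item[(b)] Each orbit in $L_s(x)$ has dimension $\dim x-1$.
\item[(c)] If $s$ is compact imaginary for $x$, then $L_s(x)$ is empty. If $s$ is a complex descent of $x$, then $L_s(x)$ has one element, and $s$ is complex for it. If $s$ is real for $x$, then $L_s(x)$ has one or two elements, and $s$ is noncompact imaginary for them.
\end{enumerate}
\end{ThmX}

If $s$ is a descent of $z$, put $L_s^\circ(z)=L_s(z)$ if this set is non-empty, and $L_s^\circ(z)=\{z\}$ otherwise. These are the minimal orbits in $\pi_s^{-1}(\pi_s(z))$. By \eqref{closure}, we have for all $q \in V$ the lifting property
\begin{equation} \label{lift}
s*q \geq z \iff q \geq b \text{ for some } b \in L_s^\circ(z).
\end{equation}

Cocharacters are written additively. The root subgroup of a root $\beta$ is denoted by $U_\beta$. We shall use that a connected unipotent subgroup normalised by $T$ is, as a variety, the product of its root subgroups in any order \cite[Proposition~14.4]{Borel}. The Zariski tangent space of $X$ at $p$ is denoted by $T_pX$.

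\section{Proof of the main result} \label{proof}

Most of this section is devoted to Theorem~\ref{key}. The strategy is as follows. We cut all orbit closures with one orbit $Y$ of a parabolic subgroup, which passes through both $z'$ and $z''$ (Lemmas~\ref{slice}--\ref{pieces}). The charts of $Y$ contain transversal slices of the kind used by Mars and Springer~\cite{M-S}. If $u$ lies above $z'$ but not above $z$, then the coroot of type $s$ acts on the slice of $\ov{u}$ with weights of one sign (Lemma~\ref{sign}), so that we may pass to the limit. We show that the limits taken at $z'$ and at $z''$ agree (Lemmas~\ref{side} and \ref{retract}). This step is modelled on the convexity of moment polytopes, cf.~\cite{Brion}, but we argue directly. The limits deform the poset in Theorem~\ref{key} to a point. Theorem~\ref{MT} then follows by induction (Lemmas~\ref{ascent}--\ref{exists}).

\medskip

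Fix a Borel subgroup $B$ and a $\theta$-stable maximal torus $T \subseteq B$, with positive roots $\Phi^+$. Choose a cocharacter $h$ of $T$ such that $\pair{\beta}{h}>0$ for all $\beta \in \Phi^+$, and such that $\pair{\beta}{h-\theta h}=0$ only for imaginary roots $\beta$. Let $P=MN$ be the parabolic subgroup whose Levi factor $M \supseteq T$ has the imaginary roots, and whose unipotent radical $N$ has the roots $\beta$ with $\pair{\beta}{h-\theta h}>0$. Since $\theta(P)$ is opposite to $P$, the orbit $KP/P$ is open in $G/P$, and $K \cap P=K \cap M$.

Let $H$ be the identity component of $K \cap M$, and $T_K$ that of $T^\theta$. Then $H$ is reductive with maximal torus $T_K$, its roots are the compact imaginary roots, and the centraliser of $T_K$ in $M$ is $T$. Let $\Phi_c^+$ be the set of positive compact imaginary roots, and let $U \subseteq H$ be the maximal unipotent subgroup with roots $-\Phi_c^+$. Let $W_M$ be the Weyl group of $M$, and put
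\[
W^+=\{w \in W_M \mid \Phi_c^+ \subseteq w\Phi^+\}.
\]

Let $Y=P \cdot B \subseteq \B$. For $w \in W_M$, put $B_w=w \cdot B$ and
\[
R_w=\{\beta \in w\Phi^+ \mid \pair{\beta}{h-\theta h} \leq 0\},
\]
and let $R_w'$ be obtained from $R_w$ by deleting the compact imaginary roots. With the factors taken in some fixed order, define
\[
\Omega_w=\prod_{\beta \in R_w}U_{-\beta} \cdot B_w \quad \text{and} \quad \Sigma_w=\prod_{\beta \in R_w'}U_{-\beta} \cdot B_w.
\]
These are affine spaces on which $T$ acts linearly, with weights $-\beta$. There is a $P$-equivariant projection $\varpi$ from $Y$ to the flag variety of $M$, whose fibres are the $N$-orbits, and $\Omega_w$ is the preimage of the big cell centred at $\varpi(B_w)$. Hence the sets $\Omega_w$ form an open cover of $Y$. For $w \in W^+$, we have $U \times \Sigma_w \cong \Omega_w$, and we identify
\[
\Sigma_w=\Omega_w/U.
\]
This identification is $T$-equivariant, and each $U$-orbit lies in a single $K$-orbit. We abbreviate $\Sigma_e$ to $\Sigma$.

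The elements of $W_M$ commute with $\theta$ and fix $h-\theta h$. Therefore, replacing $(B,h)$ by $(B_w,wh)$ changes neither $P$ nor $Y$, and puts $\Sigma_w$ in the role of $\Sigma$.

Finally, choose root vectors $X_\beta$ and a nondegenerate symmetric form on $\fg$ that is invariant under $G$ and $\theta$. The cotangent space of $\B$ at $B$ is then the nilradical $\fu$ of the Lie algebra $\fb$ of $B$, and the conormal space of $K \cdot B$ is $\fu \cap \fq$.

\begin{Lemma} \label{slice}
Let $w \in W_M$.
\begin{enumerate}
\item[(a)] If $\beta \in R_w$, then $\theta\beta \in w\Phi^+$. The cocharacter $wh+\theta wh$ of $T_K$ contracts $\Omega_w$ to $B_w$ as $t \to \infty$.
\item[(b)] We have $T_{B_w}\B=T_{B_w}(K \cdot B_w) \oplus T_{B_w}\Sigma_w$.
\item[(c)] The action maps $K \times \Sigma_w \to \B$ and $K \times Y \to \B$ are smooth.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (a) and (b), we may assume that $w=e$. For $\beta \in R_e$, we have $\pair{\theta\beta}{h} \geq \pair{\beta}{h}>0$, which gives (a).

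Let $\beta \in \Phi^+-R_e'$. If $\beta$ is compact imaginary, then $X_{-\beta} \in \fk$. Otherwise, $\pair{\theta\beta}{h-\theta h}<0$, so $\theta\beta$ is negative or belongs to $R_e'$. Since $X_{-\beta}+\theta X_{-\beta} \in \fk$, the two subspaces in (b) span $\fg/\fb$. The sum is direct because the conormal vectors $X_\beta-\theta X_\beta$, where $\beta \in R_e'$, restrict to a basis of the dual of $T_B\Sigma$.

The points at which $\Sigma_w$ is transversal to the $K$-orbits form an open $T_K$-stable set, which contains $B_w$ by (b). By (a), it is all of $\Sigma_w$. The same holds for $\Omega_w$, and (c) follows.
\end{proof}

Let $\Gamma$ be the group of those $g \in W_M$ that preserve $\Phi_c^+$ and have a representative $\dot{g} \in K \cap M$. Note that $\Gamma W^+=W^+$.

\begin{Lemma} \label{Gamma}
Every coset of $H$ in $K \cap M$ contains a representative of an element of $\Gamma$. All $g \in \Gamma$ satisfy $g^2=e$. If $\alpha$ is an imaginary root and $k\alpha=-\alpha$ for some $k \in \Gamma$, then $g\alpha=\pm\alpha$ for all $g \in \Gamma$.
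\end{Lemma}

\begin{proof}
Each coset contains an element that normalises $T_K$ and $U$. It also normalises $T$, the centraliser of $T_K$ in $M$. This proves the first claim.

Let $\rho_c$ be half the sum of $\Phi_c^+$, and let $\Psi$ be the set of imaginary roots orthogonal to $\rho_c$. No root in $\Psi$ is compact. If two non-proportional roots in $\Psi$ were not orthogonal, then their sum or their difference would be a compact root in $\Psi$. Hence the reflections in the roots of $\Psi$ commute, and each of them sends every root in $\Psi$ to plus or minus itself. These reflections generate the stabiliser of $\rho_c$ in $W_M$, which contains $\Gamma$. It remains to note that $k\alpha=-\alpha$ and $k\rho_c=\rho_c$ force $\alpha \in \Psi$.
\end{proof}

A \emph{piece} of an orbit $u \in V$ is an irreducible component of $\ov{u} \cap Y$. Pieces are $H$-stable, and if $q \leq u$, then every piece of $q$ is contained in a piece of $u$.

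\begin{Lemma} \label{pieces}
If $Z$ and $Z'$ are pieces of the same orbit $u$, then $Z'=\dot{g}Z$ for some representative $\dot{g} \in K \cap M$ of an element $g \in \Gamma$.
\end{Lemma}

\begin{proof}
Let $\mathcal{Y}$ be the part of the $G$-orbit of $(B,P)$ in $\B \times G/P$ that lies over $u$. It is a $K$-homogeneous bundle over $u$, and its fibres are orbits of Borel subgroups, hence smooth and irreducible. Thus $K$ permutes the components of $\mathcal{Y}$ transitively, and the same is true for the open part of $\mathcal{Y}$ that lies over $KP/P$. This part is $K \times^{K \cap M}(u \cap Y)$. Hence $K \cap M$ permutes the components of $u \cap Y$ transitively. By Lemma~\ref{slice}(c), $u \cap Y$ is dense in $\ov{u} \cap Y$. Now apply Lemma~\ref{Gamma}.
\end{proof}

For a piece $Z$, let
\[
E(Z)=\{w \in W^+ \mid B_w \in Z\}.
\]
If $w \in E(Z)$, then $Z \cap \Sigma_w=(Z \cap \Omega_w)/U$ is irreducible.

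The following elementary observation will be used twice.

\begin{Lemma} \label{limit}
Let $\C^*$ act linearly on an affine space, let $X$ be an irreducible, closed, $\C^*$-stable subvariety, and let $p \in X$ be a fixed point. If all weights of $T_pX$ are non-negative, then every point of $X$ has a limit as $t \to 0$.
\end{Lemma}

\begin{proof}
Say that a function $f$ has degree $j$ if $f(t \cdot q)=t^jf(q)$. Let $\mathfrak{m} \subseteq \C[X]$ be the ideal of $p$. Only non-negative degrees occur in $\mathfrak{m}/\mathfrak{m}^2$, and hence in $\C[X]/\mathfrak{m}^i$ for every $i$. Thus a coordinate function of negative degree lies in $\bigcap_i\mathfrak{m}^i=0$.
\end{proof}

From now until the end of the proof of Theorem~\ref{key}, we assume that the simple root $\alpha$ of type $s$ is noncompact imaginary, and we identify $s$ with the reflection in $\alpha$. Then $s \in W^+$. The coroot $\lambda=\alpha^\vee$ is a cocharacter of $T_K$. The line
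\[
\mathbb{L}=\pi_s^{-1}(\pi_s(B)) \subseteq Y
\]
consists of $B$, $B_s$, and one dense $\lambda$-orbit, which is contained in $s*(K \cdot B)$. Let $\Sigma^+ \subseteq \Sigma$ be the linear subspace of points $p$ for which $\lim_{t \to 0}\lambda(t) \cdot p$ exists in $\Sigma$.

\begin{Lemma} \label{sign}
Let $x=K \cdot B$, and suppose that $u \geq x$ and $u \not\geq s*x$. Then
\begin{enumerate}
\item[(a)] all weights of $\lambda$ on $T_B\ov{u}/T_Bx$ are non-negative, and
\item[(b)] $\ov{u} \cap \Sigma \subseteq \Sigma^+$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\xi=h+\theta h$, and consider the cocharacter $\eta=\xi+s\xi$ of $T_K$. We have $\pair{\alpha}{\eta}=0$. If $\beta \in R_e'$ and $\beta \neq \alpha$, then $\beta$, $\theta\beta$, $s\beta$, and $s\theta\beta$ are all positive, so $\pair{\beta}{\eta}>0$. Hence, as $t \to \infty$, the cocharacter $\eta$ projects $\Sigma$ onto the axis $U_{-\alpha} \cdot B \subseteq \mathbb{L}$. Since $\ov{u}$ is closed, $T_K$-stable, and disjoint from $s*x$, the coordinate along this axis vanishes on $\ov{u} \cap \Sigma$.

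By Lemma~\ref{slice}, the intersection $\ov{u} \cap \Sigma$ is reduced, and
\begin{equation} \label{sum}
T_B\ov{u}=T_Bx \oplus T_B(\ov{u} \cap \Sigma).
\end{equation}
It follows that $X_\alpha$ belongs to the annihilator $\mathfrak{a} \subseteq \fu \cap \fq$ of $T_B\ov{u}$. Note that $\mathfrak{a}$ is stable under $\fk \cap \fb$.

Let $\fv$ be the sum of the root spaces $\fg_\beta$ with $\beta>0$, $\theta\beta>0$, and $\beta \neq \alpha$. Then $\fu \cap \fq=\fg_\alpha \oplus (\fv \cap \fq)$, and $\fv$ is stable under $\theta$ and under the copy of $\mathfrak{sl}_2$ generated by $\fg_{\pm\alpha}$. Let $\fv_j$ be its $\lambda$-weight spaces. For $j \geq 1$, the map $\operatorname{ad}X_\alpha: \fv_{j-2} \to \fv_j$ is surjective, and it anticommutes with $\theta$ because $X_\alpha \in \fq$. Therefore,
\[
\fv_j \cap \fq=[\fv_{j-2} \cap \fk,X_\alpha] \subseteq [\fk \cap \fb,\mathfrak{a}] \subseteq \mathfrak{a}.
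\]
Thus $(\fu \cap \fq)/\mathfrak{a}$ has no positive weights. It is dual to $T_B\ov{u}/T_Bx$, so (a) holds. By Lemma~\ref{slice}(a), every component of $\ov{u} \cap \Sigma$ contains $B$. Hence (b) follows from (a), \eqref{sum}, and Lemma~\ref{limit}.
\end{proof}

For $a \in W_M$, the simple root of type $s$ of $(B_a,T)$ is $a\alpha$. Define $\Sigma_a^+ \subseteq \Sigma_a$ in the same way as $\Sigma^+$, using the cocharacter $a\lambda$.

Fix a character $\chi$ of $T$ that is dominant and regular for $M$, and embed the flag variety of $M$ in the projective space of the simple $M$-module of highest weight $\chi$. Let $f_w$ be the coordinate of extremal weight $w\chi$, pulled back to $Y$ by $\varpi$. Its non-vanishing set is $\Omega_w$. For $a,w \in W^+$, the quotient $f_{w,a}=f_w/f_a$ is a $U$-invariant regular function on $\Omega_a$, and
\begin{equation} \label{weight}
f_{w,a}(\tau \cdot p)=(w\chi-a\chi)(\tau)\,f_{w,a}(p) \quad \text{for } \tau \in T.
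\end{equation}
If $a,w \in E(Z)$, then $f_{w,a}$ is not identically zero on $Z \cap \Sigma_a$, since $Z$ is irreducible.

\begin{Lemma} \label{side}
Let $Z$ be a piece and $a \in E(Z)$, and suppose that $Z \cap \Sigma_a \subseteq \Sigma_a^+$. Then $w^{-1}a\alpha>0$ for all $w \in E(Z)$.
\end{Lemma}

\begin{proof}
Choose $p \in Z \cap \Sigma_a$ with $f_{w,a}(p) \neq 0$. Since $p$ has a limit under $a\lambda$, \eqref{weight} gives $\pair{w\chi}{a\alpha^\vee} \geq \pair{a\chi}{a\alpha^\vee}>0$. Thus $\chi$ is positive on the coroot of $w^{-1}a\alpha$.
\end{proof}

We now take up the situation of Theorem~\ref{key}. Choose $B \in z'$. By Theorem~\ref{types}, $\alpha$ is noncompact imaginary. Since $z''$ meets $\mathbb{L}$, we have $B_s \in z''$. Hence $B_g \in z'$ and $B_{gs} \in z''$ for all $g \in \Gamma$. Put
\[
C=\{u \in V \mid u \geq z',\ u \geq z''\} \quad \text{and} \quad D=\{u \in C \mid u \not\geq z\}.
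\]
Thus $D$ is an order ideal in $C$.

\begin{Lemma} \label{retract}
There is an order-preserving map $r: D \to D$ such that, for all $u \in D$, the following hold:
\begin{enumerate}
\item[(a)] $r(u) \leq u$;
\item[(b)] there are a piece of $r(u)$ containing $B$ and a $\lambda$-fixed point $p \in r(u) \cap \Sigma$ in this piece;
\item[(c)] the Borel subgroup $p$ contains a $\theta$-stable maximal torus for which $\lambda$ is the simple coroot of type $s$, and $s$ is noncompact imaginary for $r(u)$.
\end{enumerate}
Furthermore, if $D \neq \emptyset$, then $g\alpha=\pm\alpha$ for all $g \in \Gamma$.
\end{Lemma}

\begin{proof}
Let $u \in D$, let $Z$ be a piece of $u$ containing $B$, and put
\[
A=E(Z) \cap (\Gamma \cup \Gamma s).
\]
Then $e \in A$. Since $B_s$ lies in some piece of $u$, Lemma~\ref{pieces} shows that $A$ also meets $\Gamma s$. For each $a \in A$, Lemma~\ref{sign}, applied to $(B_a,ah)$, gives $Z \cap \Sigma_a \subseteq \Sigma_a^+$.

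Let $g,g's \in A$, where $g,g' \in \Gamma$, and put $k=g^{-1}g'=k^{-1}$. Applying Lemma~\ref{side} with $(a,w)=(g's,g)$ and with $(a,w)=(g,g's)$, we get $k\alpha<0$ and $sk\alpha>0$. Hence $k\alpha=-\alpha$, that is, $g\alpha=g's\alpha$. By Lemma~\ref{Gamma}, this proves the last claim. Since $e \in A$, it also shows that
\[
a\alpha=\alpha \quad \text{for all } a \in A.
\]

For $a \in A$, let $F_a$ be the set of $\lambda$-fixed points in $Z \cap \Sigma_a$. It is the image of $Z \cap \Sigma_a$ under the limit map, so it is irreducible, and it contains $B_a$. There is a unique $K$-orbit that meets $F_a$ in a dense subset. We claim that this orbit does not depend on $a$. Since $\pair{a\chi}{\lambda}=\pair{\chi}{\lambda}$, the function $f_{a,e}$ is $\lambda$-invariant. It is not identically zero on $Z \cap \Sigma$, and hence not on $F_e$. Thus $F_e$ meets $(\Omega_e \cap \Omega_a)/U$, which is an open subset of both $\Sigma_e$ and $\Sigma_a$. On this open subset, $F_e$ and $F_a$ coincide, and the claim follows.

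Call this orbit $r(u)$. By Lemma~\ref{pieces}, any other piece of $u$ containing $B$ is of the form $\dot{g}^{-1}Z$, where $g \in A \cap \Gamma$. The element $\dot{g} \in K$ commutes with $\lambda$ and induces an isomorphism $\Omega_e/U \to \Omega_g/U$. By the claim, $r(u)$ therefore does not depend on $Z$.

Clearly, $r(u) \leq u$. The closure of $r(u)$ contains $B_a$ for all $a \in A$, so $r(u) \geq z',z''$. Hence $r(u) \in D$. If $q \leq u$ in $D$, choose a piece of $q$ containing $B$ and a piece of $u$ containing that piece. The corresponding sets $F_e$ are nested, so $r(q) \leq r(u)$. For (b), take a piece of $r(u)$ containing $F_e$, and a point $p \in F_e \cap r(u)$.

It remains to prove (c). Let $G_\lambda$ be the centraliser of $\lambda$ in $G$; it is connected, reductive, and $\theta$-stable. Since $p$ is a $\lambda$-fixed point of $\Sigma$, we have $p \in G_\lambda \cdot B$. The Borel subgroup $p \cap G_\lambda$ of $G_\lambda$ contains a $\theta$-stable maximal torus $T'$, and some element of $G_\lambda$ conjugates $(B,T)$ to $(p,T')$. Thus $\lambda$ is the simple coroot of type $s$ of $(p,T')$. It is fixed by $\theta$, so $s$ is imaginary for $r(u)$. If $s$ were compact, then $r(u)=s*r(u) \geq s*z'=z$, which is false.
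\end{proof}

\begin{Lemma} \label{join}
Let $c \in r(D)$. If $u \geq c$ and $u \geq z$, then $u \geq s*c$.
\end{Lemma}

\begin{proof}
Assume to the contrary that $u \not\geq s*c$. Take a piece of $c$ and a point $p$ as in Lemma~\ref{retract}(b), and let $Z$ be a piece of $u$ containing this piece. Then $B,p \in Z \cap \Sigma$.

By Lemma~\ref{retract}(c), we may apply Lemma~\ref{sign}(a) at $p$. Thus the weights of $\lambda$ on $T_p\ov{u}/T_pc$ are non-negative. The kernel of the natural map
\[
T_p(Z \cap \Sigma) \to T_p\ov{u}/T_pc
\]
is contained in $T_pc \cap T_p\Sigma$, which equals $T_p(c \cap \Sigma)$ by Lemma~\ref{slice}(c). Since $c \in D$, Lemma~\ref{sign}(b) gives $c \cap \Sigma \subseteq \Sigma^+$, so the weights of the kernel are non-negative as well. By Lemma~\ref{limit}, $Z \cap \Sigma \subseteq \Sigma^+$. By Lemma~\ref{side}, $w^{-1}\alpha>0$ for all $w \in E(Z)$.

On the other hand, $u \geq z$, so $\mathbb{L}$ lies in a piece of $u$. By Lemma~\ref{pieces}, there is a $g \in \Gamma$ with $g,gs \in E(Z)$. By Lemma~\ref{retract}, $g^{-1}\alpha=\pm\alpha$. Hence one of $g^{-1}\alpha$ and $(gs)^{-1}\alpha$ is negative, which is a contradiction.
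\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
The poset in question is $C_y=\{u \in C \mid u<y\}$.

\textbf{Case~1.} We have $y \in D$. Then $C_y \subseteq D$. Since $s$ is complex for $y$ and imaginary for $r(y)$, we have $r(y) \in C_y$. The inequalities $u \geq r(u) \leq r(y)$ and Theorem~\ref{Quillen}(a) show that $C_y$ is contractible.

\textbf{Case~2.} We have $y \geq z$. Since $s$ is real for $z$, we have $z \in C_y$. For $u \in C_y$, put
\[
r_1(u)=\begin{cases}r(u) & \text{if $u \in D$,} \\ u & \text{otherwise,}\end{cases} \qquad
r_2(u)=\begin{cases}s*r(u) & \text{if $u \in D$,} \\ u & \text{otherwise.}\end{cases}
\]
If $u \in C_y \cap D$, then $s*r(u) \leq y$ by Lemma~\ref{join}, and the inequality is strict because $s$ is real for $s*r(u)$. Thus $r_1$ and $r_2$ map $C_y$ to itself. The map $r_1$ is order-preserving because $D$ is an order ideal, and by Lemma~\ref{join}, so is $r_2$. The inequalities $u \geq r_1(u) \leq r_2(u) \geq z$ show that $C_y$ is contractible.
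\end{proof}

The next two lemmas are parts (i) and (ii) of Theorem~\ref{MT}. In both, $x<y$ and $\dim y-\dim x \geq 2$.

\begin{Lemma} \label{ascent}
If $s$ is a descent of $y$ and an ascent of $x$, then $\Delta(x,y)$ is homotopy equivalent to the wedge of the suspensions of the complexes $\Delta(x,y')$, where $y' \in L_s(y)$ and $x<y'$.
\end{Lemma}

\begin{proof}
Let $I=(x,y)-L_s(y)$. By Theorem~\ref{types}(b), $s*x \in I$. For $q \in I$, we have $s*q \in I$ and $q \leq s*q \geq s*x$, so $I$ is contractible. The elements $y'$ that were removed are maximal in $(x,y)$. Putting them back attaches cones to $\Delta I$ along the subcomplexes $\Delta(x,y')$.
\end{proof}

\begin{Lemma} \label{descent}
If $s$ is a descent of $x$ and a complex descent of $y$, with $L_s(y)=\{y'\}$, then $\Delta(x,y)$ is homotopy equivalent to the wedge of the complexes $\Delta(x',y')$, where $x' \in L_s(x)$ and $x'<y'$.
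\end{Lemma}

\begin{proof}
Let $m(q)=s*q$, and put
\[
R=\{z \in (x,y) \mid m(z)=z\} \quad \text{and} \quad Q=\{q \in V \mid q<y',\ m(q)>x\}.
\]
By Theorem~\ref{Quillen}(a), the map $m: (x,y)-\{y'\} \to R$ is a homotopy equivalence. We claim that so is $m: Q \to R$. Let $z \in R$. By \eqref{lift},
\[
\{q \in Q \mid m(q) \geq z\}=\bigcup_{b \in L_s^\circ(z),\ b<y'}[b,y'),
\]
and since $z<m(y')$, the union has at least one term. Each term is a cone. If there are two, then their intersection is contractible by Theorem~\ref{key}, since $s$ is complex for $y'$. As the terms are order filters in the union, the order complex of the union is the union of their order complexes. Thus it is contractible, and the claim follows from Theorem~\ref{Quillen}(b).

Let $Q^+=Q \cup \{x\}$ if $x<y'$, and $Q^+=Q$ otherwise. In the latter case, we have shown that $\Delta(x,y) \simeq \Delta Q^+$. In the former case, $\Delta(x,y)$ is obtained from $\Delta((x,y)-\{y'\})$, and $\Delta Q^+$ from $\Delta Q$, by attaching a cone along $\Delta(x,y')$. Hence both are homotopy equivalent to the mapping cone of $m: \Delta(x,y') \to \Delta R$, and again $\Delta(x,y) \simeq \Delta Q^+$.

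By \eqref{lift}, some element of $L_s^\circ(x)$ is less than $y'$. If $L_s(x)=\emptyset$, then \eqref{lift} shows that $Q^+=[x,y')$, which is contractible. Otherwise, it shows that
\[
Q^+=\bigcup_{x' \in L_s(x),\ x'<y'}(x',y').
\]
If this union of order filters has two terms, then their intersection is contractible by Theorem~\ref{key}, so the union is homotopy equivalent to their wedge.
\end{proof}

We also need to know that one of the two lemmas always applies.

\begin{Lemma} \label{exists}
If $x<y$ and $y$ has no complex descent, then some descent of $y$ is an ascent of $x$.
\end{Lemma}

\begin{proof}
Let $J$ be the set of descents of $y$, and let $\pi_J$ be the projection from $\B$ to the variety of parabolic subgroups of type $J$. Choose $B \in y$ and a $\theta$-stable maximal torus in $B$. By Theorem~\ref{types}(a), $\theta$ sends each simple root of type in $J$ to plus or minus itself, and every other simple root to a positive root. Hence the parabolic subgroup $\pi_J(B)$ is $\theta$-stable, so its $K$-orbit is closed. This orbit equals $\pi_J(\ov{y})$, and therefore also $\pi_J(\ov{x})$.

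If every $s \in J$ were a descent of $x$, then by \eqref{closure}, $\ov{x}$ would be a union of fibres of $\pi_s$ for each $s \in J$, and hence a union of fibres of $\pi_J$. Then $\ov{x} \supseteq \ov{y}$, which is a contradiction.
\end{proof}

We can now finish the proof of the main result.

\begin{proof}[Proof of Theorem~\ref{MT}]
The existence of $s$ follows from Lemma~\ref{exists}, and (i) and (ii) are Lemmas~\ref{ascent} and \ref{descent}. For the first claim, we use induction on $\dim y$. If $d=1$, then $(x,y)$ is empty. Let $d \geq 2$. In case (i), each $\Delta(x,y')$ is homotopy equivalent to a wedge of $(d-3)$-spheres by induction, and in case (ii), each $\Delta(x',y')$ is homotopy equivalent to a wedge of $(d-2)$-spheres. In either case, $\Delta(x,y)$ is homotopy equivalent to a wedge of $(d-2)$-spheres.
\end{proof}

\section{Adjoining a minimum} \label{minimum}

The poset $V$ has a maximum, the open orbit, but it usually has several minimal elements. Let $\hat{V}$ be obtained from $V$ by adjoining a minimum $\hat0$. One might hope that Corollary~\ref{CM} extends to the intervals $[\hat0,y]$. In the generality of this paper, it does not.

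\begin{Prop} \label{RP2}
There is a pair $(G,G^\theta)$ for which the order complex of the proper part of $\hat{V}$ is homeomorphic to the real projective plane.
\end{Prop}

\begin{proof}
Let $G=SL_2^3/\langle(-1,-1,-1)\rangle$, and let $\theta$ be conjugation by $(t,t,t)$, where $t=\operatorname{diag}(i,-i)$. Then $G^\theta$ is the image of the group of triples of matrices that are either all diagonal or all antidiagonal. The orbits of the diagonal torus on $\B=(\mathbb{P}^1)^3$ form the poset of non-empty faces of a cube, and the antidiagonal triples act on this poset as the antipodal map. Hence the proper part of $\hat{V}$ is the face poset of the quotient of the boundary of the cube by the antipodal map. This quotient is a regular cell decomposition of the projective plane, with four vertices, six edges, and three squares.
\end{proof}

In this example, $K$ is disconnected. Is $\hat{V}$ Cohen--Macaulay whenever $K$ is connected? And is every interval in $V$ shellable, for every symmetric pair? The homotopy equivalences in Lemma~\ref{descent} do not preserve the combinatorial type of an interval, so a positive answer to the second question would need a further idea.

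\end{document}
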